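\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\def\K{{\mathbb K}}\def\Q{{\mathbb Q}}\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}\def\bP{{\mathbb P}}\def\bA{{\mathbb A}}
\def\bG{{\mathbb G}}\def\D{{\mathcal D}}
\def\F{{\mathfrak F}}\def\G{{\mathfrak G}}\def\X{{\mathfrak X}}
\def\Y{{\mathfrak Y}}\def\U{{\mathfrak U}}\def\fS{{\mathfrak S}}
\def\fP{{\mathfrak P}}\def\fM{{\mathfrak M}}
\def\GL{{\rm GL}}\def\St{{\rm St}}\def\pr{{\rm pr}}\def\sst{{\rm ss}}
\def\Ind{\mathop{\rm Ind}\nolimits}\def\Res{\mathop{\rm Res}\nolimits}
\def\la{\lambda}\def\La{\Lambda}\def\be{\beta}\def\ep{\epsilon}
\def\de{\delta}\def\ra{\rightarrow}\def\dchi{\,{\rm d}\chi}
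\def\git{/\!\!/}
\begin{document}
\title{Verdier duality for stack functions, and\\ the Steinberg function of a good moduli space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Joyce asked whether Bittner's involution $\D$ and operations $f_*,f^!$ on Grothendieck groups of varieties extend to stack functions on Artin stacks. We construct them in characteristic zero, for all morphisms of finite type stacks with affine stabilizers.

Our main theorem computes $\pi_*$ for any good moduli space $\pi:\X\ra X$. It says that $\pi_*(a)=\pi_!(\St_\X\cdot a)$, where the {\it Steinberg function} $\St_\X$ is an alternating sum of stacks of filtrations. It follows that $\pi_*$ commutes with all base change, and that $f_*=f_!$ for every proper morphism, representable or not. We also show that integration against Joyce's weight $\ep$ on a stack of semistable sheaves commutes with $\D$ up to sign. So Joyce's invariants of smooth moduli stacks satisfy Poincar\'e duality in the Grothendieck ring itself, even when there are strictly semistable sheaves.
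\end{abstract}

\section{Introduction}\label{s1}

We work over an algebraically closed field $\K$ of characteristic zero. In \cite{Joyc}, Joyce associated to an Artin stack $\F$ and a motivic invariant a module of {\it stack functions} on $\F$. It has pullbacks $f^*$ and pushforwards, which we write $f_!$. We denote the module belonging to the universal invariant by $M(\F)$, and put $\ell=[\bA^1]$. Over a variety there is more structure: Bittner \cite{Bitt} defined an involution $\D$, modelled on Verdier duality, and with it operations $f_*$ and $f^!$. Joyce \cite[\S 3]{Joyc} asked whether these exist for Artin stacks.

In \S\ref{s3} we show that they do. The construction is short, because stack functions turn out to satisfy descent. The real problem is to say what $f_*$ is. Moduli stacks are rarely proper, and already for $\pi:B\GL_n\ra\mathop{\rm Spec}\K$ one finds $\pi_*=(-1)^n\ell^{n(n-1)/2}\pi_!$. Up to sign, this factor is the dimension of the Steinberg representation.

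Our main result, Theorem \ref{main}, solves the problem for every stack $\X$ with a good moduli space $\pi:\X\ra X$. No smoothness is assumed. There is a single function $\St_\X\in M(\X)$ such that
\[
\pi_*(a)=\pi_!(\St_\X\cdot a)\qquad\text{for all $a\in M(\X)$,}
\]
and the same formula holds after any base change. On a chart $[Y/\GL_n]$ we have $\St_\X=\sum_\sigma(-1)^{\dim\sigma}[Y^{\sigma,+}/P_\sigma]$. Here $\sigma$ runs over cones of one-parameter subgroups, $Y^{\sigma,+}$ is the attracting set and $P_\sigma$ the parabolic subgroup. The proof, in \S\ref{s4}--\S\ref{s5}, dualizes Kirwan's stratification one stratum at a time, and reassembles the result by an Euler characteristic integral over the space of one-parameter subgroups.

Section \ref{s6} gives applications. Pushforward along any proper morphism commutes with $\D$, which completes the answer to Joyce's question. For semistable sheaves, $\St$ is the inverse in the motivic Hall algebra of the characteristic function $\de$ of the semistable locus. This leads to a reciprocity law exchanging $\de^t$ and $\de^{-t}$. In particular the weight $\ep=\log\de$, used in \cite{Joy3,Joy4} to count semistable sheaves, makes the moduli stack behave under duality as though it were proper. We prove an analogue for general GIT quotients.

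The closest earlier result is Kinjo's base change theorem \cite[Th.~1.1]{Kinj} for constructible sheaves of $\Q$-vector spaces along good moduli morphisms, which extends work of Davison and Meinhardt \cite{DaMe}. For categories of homological dimension one, Poincar\'e duality for the Hodge realization of Donaldson--Thomas invariants comes from their identification with intersection cohomology, see \cite{Mein}. Such results do not give identities in $M(\F)$, which retains information that rational cohomology loses. For instance, Ekedahl \cite{Eked} found finite groups $G$ with $[BG]\ne1$. Bu \cite{Bu} constructed nearby cycles for stack functions, and Bu, Ib\'a\~nez N\'u\~nez and Kinjo \cite{BIK} extended Joyce's weights to general stacks.

Several ideas are borrowed. Theorem \ref{braden} is the analogue of Braden's theorem \cite{Brad}. The sum defining $\St$ is modelled on Alvis--Curtis duality \cite{Curt}. Its description by the diagonal recalls the pseudo-identity functor of Drinfeld and Gaitsgory \cite{Gait}.

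Our results concern the operations on stack functions. They do not solve the harder problem of describing the universal coefficient ring. They also do not cover positive characteristic, since Bittner's theorem rests on weak factorization.

\section{Background material}\label{s2}

A {\it stack\/} will mean an Artin $\K$-stack of finite type, with separated diagonal and affine stabilizers. Schemes and algebraic spaces are also of finite type over~$\K$.

\subsection{Stack functions and Bittner's involution}\label{s21}

Let $\La_0=\Q[\ell^{\pm1},(\ell^n-1)^{-1}:n\ge1]$ and $\La=K_0({\rm Var}_\K)\otimes_{\Z[\ell]}\La_0$. Write $M(\F)$ for Joyce's module $\underline{\rm SF}(\F,\Upsilon_{\rm uni},\La)$, \cite[\S 4.3]{Joyc}. We use the following facts from \cite[\S 4]{Joyc}; see also \cite[\S 2.1]{Bu}.
\begin{itemize}
\item[(M1)] $M(\F)$ is a commutative $\La$-algebra with identity, spanned by the classes $[X\ra\F]$ of varieties over $\F$. The maps $f_!,f^*$ are functorial, and satisfy base change and the projection formula $f_!(a\cdot f^*b)=f_!(a)\cdot b$.
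\item[(M2)] If $f$ is a torsor under a special group $G$, then $f_!(1)=[G]$, a unit of~$\La$.
\item[(M3)] If $f$ is representable and is an equivalence on groupoids of $\K$-points, then $f_!(1)=1$. (Multiply by a generator in (M1), and use that a bijective morphism of varieties is a piecewise isomorphism.)
\item[(M4)] For a separated scheme $U$ we have $M(U)=K_0({\rm Var}_U)\otimes_{\Z[\ell]}\La_0$. (Carry out the proof of \cite[Th.~4.10]{Joyc} over~$U$.)
\end{itemize}
Functions on a locally closed substack are extended by zero without comment. If $f$ is smooth, its relative dimension $d_f$ is a locally constant function, so $\ell^{d_f}$ makes sense as a stack function.

\begin{thm}[Bittner {\cite[\S\S 5--6]{Bitt}}]\label{bitt}
For a separated scheme $U$, the module $M(U)$ is spanned by the classes $[Z\ra U]$ with $Z$ smooth, connected and proper over $U$. There is an additive involution $\D$ of $M(U)$ with $\D(\ell a)=\ell^{-1}\D(a)$ and $\D[Z\ra U]=\ell^{-\dim Z}[Z\ra U]$ for all such~$Z$.
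\end{thm}

On $\La$ this is a ring involution, and $\D$ is semilinear over it. Checking on generators gives, for morphisms of separated schemes,
\begin{equation}\label{eqD}
\D f_!=f_!\D\ \ \text{if $f$ is proper,}\qquad
f^*\D=\ell^{d_f}\D f^*\ \ \text{if $f$ is smooth.}
\end{equation}

\subsection{Covers and good moduli spaces}\label{s22}

Call $p:\U\ra\F$ a {\it cover\/} if it is smooth and every point of $\F$ with values in a field lifts to $\U$ over the same field. Every stack has a cover by an affine scheme, by Pirisi \cite[Prop.~3.6]{Piri} or Deshmukh and Hall \cite[Th.~1.2]{DeHa}.

Good moduli spaces are those of Alper \cite{Alpe}. They are stable under base change. The basic example is $[A/G]\ra A\git G$, for $A$ affine and $G$ reductive.

\begin{thm}[Alper, Hall and Rydh {\cite[Th.~6.1]{AHR}}]\label{ahr}
If $\X\ra X$ is a good moduli space, there is a Nisnevich cover $U\ra X$ by an affine scheme such that $\X\times_XU\cong[A/\GL_n]$, with $A$ affine and $U=A\git\GL_n$.
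\end{thm}

\subsection{Linear quotients and Kirwan's stratification}\label{s23}

A {\it linear quotient\/} is a stack $\Y=[Y/G]$, where $G$ is a product of general linear groups, $V$ is a representation of $G$, and $Y\subseteq\bP(V)$ is an invariant locally closed subscheme. Fix a maximal torus of $G$, with Weyl group $W$ and real cocharacter space $N$. The kernels of the roots, and of the nonzero differences of weights of $V$, divide $N$ into relatively open cones called {\it faces}. For $\la,\mu\in N$, write $\la\circ\mu$ for the face containing $\la+t\mu$ for small~$t>0$.

A cocharacter $\la$ has a centralizer $L_\la$, which is again a product of general linear groups. It also has a parabolic subgroup $P_\la=U_\la\rtimes L_\la$, and weight spaces $V_j$. Let $Y^\la$ be its fixed scheme. Let $Y^{\la,+}$ be the scheme of $y\in Y$ for which $\lim_{t\ra0}\la(t)y$ lies in $Y$. It is a subscheme of $\coprod_j\bP(V_{\ge j})\setminus\bP(V_{>j})$. Inclusion and passage to the limit give morphisms
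\[
\Y\xleftarrow{\ p\ }[Y^{\la,+}/P_\la]\xrightarrow{\ q\ }\Y^\la:=[Y^\la/L_\la],
\]
and we put $\Ind_\la=p_!q^*$ and $\Res_\la=q_!p^*$. All of this depends only on the face of $\la$, so it makes sense for faces and for arbitrary~$\la\in N$.

If $Y$ is closed in $\bP(V)$, then
\begin{equation}\label{trans}
\Ind_\la\Ind_\mu=\Ind_{\la\circ\mu},
\end{equation}
where $\Ind_\mu$ is formed on $\Y^\la$. Indeed, the limit under $\la\circ\mu$ is the limit under $\la$ followed by the limit under $\mu$, and $P_{\la\circ\mu}$ is the preimage in $P_\la$ of~$P_\mu\cap L_\la$.

Now let $\bP=\bP(V)$ and $\fP=[\bP/G]$. Fix a rational character $\theta$ of $G$. Let $\bP^\sst$ be the semistable locus for the linearization in which each weight $\alpha$ of $V$ is shifted to $\alpha-\theta$, and put $\fP^\sst=[\bP^\sst/G]$. Identify $N$ with its dual by a rational $W$-invariant inner product.

For rational $\be\in N$, let $Z_\be\subseteq\bP$ be the linear subspace spanned by the weight spaces with $(\alpha-\theta)\cdot\be=\be\cdot\be$. It is empty or a component of $\bP^\be$. Let $Z_\be^\sst$ be its semistable locus for $L_\be$ and the character $\theta+\be$. Thus $Z_0^\sst=\bP^\sst$.

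\begin{thm}[Kirwan {\cite[\S\S 12--13]{Kirw}}, Kempf \cite{Kemp}]\label{kirw}
{\rm(a)} The set $B$ of $\be$ with $Z_\be^\sst\ne\emptyset$ is finite. Let $Y_\be\subseteq\bP^{\be,+}$ be the preimage of $Z_\be^\sst$. Then $\bP$ is the disjoint union over $\be\in B/W$ of locally closed subvarieties $G\cdot Y_\be\cong G\times^{P_\be}Y_\be$.

{\rm(b)} A point of $\bP^\la$ is semistable for $G$ if and only if it is semistable for~$L_\la$.
\end{thm}

Part (b) holds because the optimal parabolic of an unstable point contains its stabilizer, and every maximal torus of that parabolic contains an optimal cocharacter.

\section{Descent and Verdier duality}\label{s3}

\begin{prop}\label{desc}
Let $p:\U\ra\F$ be a cover, and $p_1,p_2:\U\times_\F\U\ra\U$ the projections. Then $p^*$ is injective, with image $\{b\in M(\U):p_1^*b=p_2^*b\}$.
\end{prop}

\begin{proof}
Let $X\ra\F$ be a morphism from a variety. It lifts to $\U$ at a generic point of $X$, and so on a nonempty open set. By noetherian induction it lifts on each piece of a stratification. Hence $p_!$ is surjective by (M1), and we can choose $w\in M(\U)$ with $p_!w=1$.

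Then $p_!(w\cdot p^*a)=a$, so $p^*$ is injective. If $p_1^*b=p_2^*b$, then
\[
p^*p_!(wb)=p_{2!}(p_1^*w\cdot p_2^*b)=p^*(p_!w)\cdot b=b.\qedhere
\]
\end{proof}

\begin{thm}\label{dual}
There is a unique family of semilinear involutions $\D$ of the modules $M(\F)$, for all stacks $\F$, which extends Bittner's and satisfies $f^*\D=\ell^{d_f}\D f^*$ for all smooth $f$. It satisfies $\D f_!=f_!\D$ for $f$ proper and representable.
\end{thm}

\begin{proof}
Choose covers $p:U\ra\F$ and $R\ra U\times_\F U$ by affine schemes, and let $q_1,q_2:R\ra U$ be the projections. For $a\in M(\F)$ put $b=\ell^{d_p}\D p^*a$. By \eqref{eqD} we have $q_i^*b=\ell^{d_{pq_i}}\D(pq_i)^*a$, which does not depend on $i$. Applying Proposition \ref{desc} to both covers shows that $b=p^*(\D a)$ for a unique element $\D a$. This definition is forced, and it gives a semilinear involution.

Let $g:U'\ra\F$ be smooth, with $U'$ a separated scheme. By \eqref{eqD}, the elements $g^*\D a$ and $\ell^{d_g}\D g^*a$ have the same pullback to an affine cover of $U'\times_\F U$, so they are equal. Thus $\D$ is independent of $p$ and extends Bittner's involution. The formula for a general smooth morphism follows by composing it with an affine cover of its source.

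For the last statement we may pull back to a cover of the target. This reduces us to $f:Z\ra U$, with $U$ an affine scheme and $Z$ an algebraic space. If $Z$ is a scheme we use \eqref{eqD}. So the statement holds for all proper morphisms representable by schemes.

In general $M(Z)$ is spanned by classes $h_!(1)$, where $h:Z'\ra Z$ and $Z'$ is a smooth connected variety projective over $U$. This follows by induction on dimension, since by Chow's lemma and resolution every irreducible variety over $Z$ is birational over $Z$ to such a $Z'$. Both $h$ and $fh$ are proper and representable by schemes, so $\D f_!h_!(1)=f_!h_!\D(1)=f_!\D h_!(1)$.
\end{proof}

\begin{dfn}\label{ops}
For any morphism of stacks $f$, put $f_*=\D f_!\D$ and $f^!=\D f^*\D$.
\end{dfn}

These maps are $\La$-linear and functorial. Conjugating base change by $\D$ shows that $f_*$ commutes with $g^!$ in Cartesian squares. For smooth $g$ we have $g^!=\ell^{-d_g}g^*$, so $f_*$ commutes with smooth pullback. If $\F$ is smooth of dimension $d$, then $\D(1)=\ell^{-d}$.

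Everything extends by change of scalars to a motivic invariant whose ring of values has a compatible involution. Virtual Hodge and Poincar\'e polynomials are examples.

\section{Hyperbolic localization and reciprocal functions}\label{s4}

\begin{thm}\label{braden}
On a linear quotient $\Y=[Y/G]$ we have $\D\Res_\la=\Res_{-\la}\D$.
\end{thm}

\begin{proof}
Take $\la$ integral. Let $h^\pm:M(Y)\ra M(Y^\la)$ be pullback to $Y^{\pm\la,+}$ followed by pushforward. Let $r:Y\ra\Y$ and $s:Y^\la\ra\Y^\la$ be the quotient maps. We first show that
\begin{equation}\label{hh}
\D h^+r^*=h^-\D r^*.
\end{equation}

As $G$ is special, the image of $r^*$ is spanned by classes $[G\times X\ra Y]$ with $X$ affine. These are classes of linearized quasiprojective $\bG_m$-varieties mapping equivariantly to $Y$, where $\bG_m$ acts through $\la$. By equivariant compactification, equivariant resolution and induction on dimension, they are combinations of such classes $[Z]$ with $Z$ smooth, connected and projective over~$Y$.

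For such $Z$, a point has a limit exactly when its image in $Y$ has one. The components $C$ of $Z^{\bG_m}$ are smooth, and are proper over $Y^\la$. By \cite{BB}, the attracting and repelling sets of $C$ are Zariski locally trivial affine space bundles over $C$, of ranks $n_C^\pm$ with $n_C^++n_C^-+\dim C=\dim Z$. Hence $h^\pm[Z]=\sum_C\ell^{n_C^\pm}[C]$, and
\[
\D h^+[Z]=\sum_C\ell^{-n_C^+-\dim C}[C]=\ell^{-\dim Z}h^-[Z]=h^-\D[Z].
\]
This proves \eqref{hh}.

Put $u=\dim U_\la$, so that $\dim G=\dim L_\la+2u$. The pullback of $[Y^{\la,+}/P_\la]$ along $s$ is $[Y^{\la,+}/U_\la]$. So $s^*\Res_{\pm\la}=\ell^{-u}h^\pm r^*$ by (M2). Therefore
\[
s^*\D\Res_\la=\ell^{\dim L_\la+u}\,\D h^+r^*=\ell^{\dim L_\la+u-\dim G}\,h^-r^*\D=s^*\Res_{-\la}\D,
\]
and $s^*$ is injective by (M2).
\end{proof}

The next definition records which weights can be integrated against compatibly with duality.

\begin{dfn}\label{recip}
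For stacks $\Y,\fS$, write $\int_\Y$ for $\pr_!:M(\Y\times\fS)\ra M(\fS)$. Call $f,g\in M(\Y)$ {\it reciprocal}, written $f\sim g$, if
\[
\D\int_\Y f\cdot a=\int_\Y g\cdot\D a\qquad\text{for all $\fS$ and all $a\in M(\Y\times\fS)$.}
\]
By Proposition \ref{desc} and Theorem \ref{dual}, it is enough to test this on affine schemes $\fS$. The relation is preserved by $\Q$-linear combinations.
\end{dfn}

\begin{lem}\label{rules}
{\rm(a)} If $\U\subseteq\Y$ is open and $f,g\in M(\U)$, then $f\sim g$ on $\U$ if and only if $f\sim g$ on~$\Y$.

{\rm(b)} If $f\sim g$ on $\Y$ and $f'\sim g'$ on $\Y'$, then $f\boxtimes f'\sim g\boxtimes g'$ on~$\Y\times\Y'$.

{\rm(c)} If $\Y$ is a linear quotient and $f\sim g$ on $\Y^\la$, then $\Ind_\la f\sim\Ind_{-\la}g$.
\end{lem}

\begin{proof}
Part (a) holds because restriction to $\U\times\fS$ is surjective and commutes with $\D$. For (b), integrate over one factor at a time. For (c), take $\fS$ affine, so that $\Y\times\fS$ is a linear quotient. The projection formula and Theorem \ref{braden} give
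\[
\D\int_\Y\Ind_\la f\cdot a=\D\int_{\Y^\la}f\cdot\Res_\la a
=\int_{\Y^\la}g\cdot\Res_{-\la}\D a=\int_\Y\Ind_{-\la}g\cdot\D a.\qedhere
\]
\end{proof}

\section{The Steinberg function}\label{s5}

\subsection{Integration over one-parameter subgroups}\label{s51}

Let $\chi$ be the compactly supported Euler characteristic on polyhedral subsets of $N$. A relatively open convex polyhedron $\sigma$ has $\chi(\sigma)=(-1)^{\dim\sigma}$. A function with values in an abelian group which is constant on the parts of a finite polyhedral partition can be integrated against $\chi$. Fubini's theorem holds for linear projections.

For a $W$-invariant function, $\int_{N/W}$ means the integral over a polyhedral set of orbit representatives, such as a closed Weyl chamber. It does not depend on the choice.

\begin{dfn}\label{stdef}
The {\it Steinberg function\/} of a linear quotient $\Y=[Y/G]$ is
\begin{equation}\label{st}
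\St(Y,G)=\int_{N/W}\Ind_\la(1)\dchi(\la)=\sum_\sigma(-1)^{\dim\sigma}\bigl[[Y^{\sigma,+}/P_\sigma]\ra\Y\bigr],
\end{equation}
where $\sigma$ runs over the faces in a closed Weyl chamber.
\end{dfn}

The integral shows that this is independent of the embedding of $Y$. By (M3) it has the following property.
\begin{itemize}
\item[$(*)$] Let $Y'\ra Y$ be $G$-equivariant. Suppose that for each $\la$, a $\K$-point has a limit in $Y'$ exactly when its image has a limit in $Y$. Then $\St(Y,G)$ pulls back to $\St(Y',G)$.
\end{itemize}

We need one combinatorial fact, which is related to the Brianchon--Gram and Sommerville relations.

\begin{lem}\label{euler}
Let $\be\in N$, let $K\subseteq N$ be polyhedral with $K+\R\be=K$, and let $\phi$ be a function on the set of faces $\la\circ\be$ for $\la\in K$. This set contains the faces $(-\be)\circ\la$ for $\la\in K$, and
\[
\int_K\phi(\la\circ\be)\dchi(\la)=\int_K\phi\bigl((-\be)\circ\la\bigr)\dchi(\la).
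\]
\end{lem}

\begin{proof}
The case $\be=0$ is trivial. Otherwise, by Fubini's theorem we may take $K$ to be a line $\{\la+s\be:s\in\R\}$. The face $(\la+s\be)\circ\be$ is constant on each of finitely many intervals $(-\infty,s_1),[s_1,s_2),\ldots,[s_r,\infty)$. On the first it equals $(-\be)\circ\la$. The first interval has $\chi=-1$, and the others have $\chi=0$. So the left side is $-\phi((-\be)\circ\la)$. The right side has the same value, since its integrand is constant on the line.
\end{proof}

\subsection{Semistable loci in projective space}\label{s52}

Use the notation of Theorem \ref{kirw}.

\begin{lem}\label{base}
On $\fP=[\bP/G]$ we have $1\sim\St(\bP,G)$.
\end{lem}

\begin{proof}
Write $G=\prod_i\GL_{n_i}$, $c_n=(-1)^n\ell^{n(n-1)/2}$ and $c=\prod_ic_{n_i}$. From $[\GL_n]=\ell^{n(n-1)/2}\prod_{j=1}^n(\ell^j-1)$ we get $[G]=c\,\ell^{\dim G}\D[G]$.

Let $r:\bP\times\fS\ra\fP\times\fS$ be the quotient map. Then $\int_\fP a=[G]^{-1}\int_\bP r^*a$ by (M2). As $\bP$ is proper,
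\[
\D\int_\fP a=(\D[G])^{-1}\ell^{-\dim G}\int_\bP r^*\D a=c\int_\fP\D a.
\]
Thus $1\sim c$, and it remains to show that $\St(\bP,G)=c$.

Every point of $\bP$ has a limit, so $\Ind_\la(1)$ is the constant $[G/P_\la]$. The integral \eqref{st} is then a product over the factors of $G$. For $\GL_n$ it is
\[
c'_n=\sum_{m_1+\cdots+m_k=n,\ m_i>0}(-1)^k\binom{n}{m_1,\ldots,m_k}_{\!\ell}.
\]
Separating off $m_k$ shows that $\sum_{j=0}^n\binom nj_\ell c'_j=0$ for $n>0$, where $c_0'=1$. The $c_j$ satisfy the same recursion by Gauss's binomial theorem. Hence $c'_n=c_n$.
\end{proof}

The next identity is the key step. It is the counterpart for $\St$ of Kirwan's stratification, with each attracting set replaced by a repelling one.

\begin{prop}\label{stkirw}
In $M(\fP)$ we have
\[
\St(\bP,G)=\sum_{\be\in B/W}\Ind_{-\be}\St(Z_\be^\sst,L_\be).
\]
\end{prop}

\begin{proof}
Let $Z\subseteq\bP$ be locally closed, with $Z\cap\bP^\la$ invariant under $L_\la$. Write $\langle\la,Z\rangle\in M(\fP)$ for the result of applying $\Ind_\la$ to the characteristic function of $[(Z\cap\bP^\la)/L_\la]$.

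Fix $\la$. Its stabilizer $W_\la$ in $W$ is the Weyl group of $L_\la$. Apply Theorem \ref{kirw}(a) to $L_\la$ acting on each component of $\bP^\la$. The sets which replace $Z_\be^\sst$ make up the semistable locus of $Z_\be\cap\bP^\la$ for $L_\la\cap L_\be$. By Theorem \ref{kirw}(b) for $L_\be$, this locus is $Z_\be^\sst\cap\bP^\la$. Applying $\Ind_\la$ and using \eqref{trans} gives
\[
\Ind_\la(1)=\sum_{\be\in B/W_\la}\langle\la\circ\be,Z_\be^\sst\rangle.
\]

The summand is invariant under the diagonal action of $W$ on pairs $(\la,\be)$. So $\St(\bP,G)$ is its integral over $(N\times B)/W$. Choosing the representative of $\be$ first gives
\[
\St(\bP,G)=\sum_{\be\in B/W}\int_{K_\be}\langle\la\circ\be,Z_\be^\sst\rangle\dchi(\la),
\]
where $K_\be$ is a closed Weyl chamber of $L_\be$.

Since $\be$ is central in $L_\be$, we have $K_\be+\R\be=K_\be$. By Lemma \ref{euler} we may replace $\la\circ\be$ by $(-\be)\circ\la$. The set $Z_\be^\sst$ is open and invariant in $\bP^\be$, so a point of $\bP^\be$ whose limit lies in $Z_\be^\sst$ lies there itself. Hence, by \eqref{trans} and \eqref{st},
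\[
\int_{K_\be}\langle(-\be)\circ\la,Z_\be^\sst\rangle\dchi(\la)=\Ind_{-\be}\St(Z_\be^\sst,L_\be).\qedhere
\]
\end{proof}

\begin{prop}\label{sscase}
On $\fP^\sst$ we have $1\sim\St(\bP^\sst,G)$.
\end{prop}

\begin{proof}
We use induction on $\dim V$, for all $G$ and $\theta$ at once. We may suppose $\bP^\sst\ne\emptyset$. Then $Z_\be\ne\bP$ for $\be\ne0$, as otherwise $\be$ would destabilize every point.

Let $e_\be$ be the characteristic function of $[Z_\be^\sst/L_\be]$ in $\fP^\be$. For $\be\ne0$, the inductive hypothesis and Lemma \ref{rules}(a),(c) give
\[
\Ind_\be e_\be\sim\Ind_{-\be}\St(Z_\be^\sst,L_\be).
\]
Subtract these relations from that of Lemma \ref{base}. By Theorem \ref{kirw}(a) the left side becomes $e_0$. By Proposition \ref{stkirw} the right side becomes $\St(\bP^\sst,G)$. Now apply Lemma \ref{rules}(a).
\end{proof}

\subsection{The main theorem}\label{s53}

\begin{thm}\label{main}
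Let $\pi:\X\ra X$ be a good moduli space. There is a unique $\St_\X\in M(\X)$ with the following property. For every morphism of stacks $\fS\ra X$, with projections $\pi':\X\times_X\fS\ra\fS$ and $g':\X\times_X\fS\ra\X$, we have
\begin{equation}\label{maineq}
\pi'_*(a)=\pi'_!\bigl(g'^*\St_\X\cdot a\bigr)\qquad\text{for all $a\in M(\X\times_X\fS)$.}
\end{equation}
If $\X$ is a linear quotient $[Y/G]$, then $\St_\X=\St(Y,G)$.
\end{thm}

\begin{proof}
Let $\Delta:\X\ra\X\times_X\X$ be the diagonal. Taking $\fS=\X$ and $a=\Delta_!(1)$ in \eqref{maineq} forces
\begin{equation}\label{diag}
\St_\X=\pr_{2*}\Delta_!(1).
\end{equation}
This proves uniqueness, and we take \eqref{diag} as the definition. It commutes with smooth base change on~$X$.

Suppose first that $\X=[A/G]$, with $A$ affine and $G$ a product of general linear groups. Embed $A$ as a closed invariant subscheme of a representation $V'$. Take $\bP=\bP(V'\oplus\K)$ and $\theta=0$. The last coordinate is invariant, so $V'\subseteq\bP^\sst$ is the preimage of the open set $V'\git G\subseteq\bP\git G$. We get closed immersions
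\[
A\subseteq V'\times_{V'\git G}X=\bP^\sst\times_{\bP\git G}X\subseteq\bP^\sst\times X.
\]
So $\pi'$ factors as a closed immersion $i$ into $\fP^\sst\times\fS$ followed by the projection. By Theorem \ref{dual} and Proposition \ref{sscase},
\[
\pi'_*(a)=\D\int_{\fP^\sst}\D(i_!a)=\int_{\fP^\sst}\St(\bP^\sst,G)\cdot i_!a.
\]
Since $A$ is closed in $\bP^\sst\times X$ and $G$ acts trivially on $X$, property $(*)$ applies to $A\ra\bP^\sst$. Thus \eqref{maineq} holds with $\St(A,G)$ in place of $\St_\X$. By uniqueness the two are equal.

For general $\X$, take $U\ra X$ as in Theorem \ref{ahr}. Both sides of \eqref{maineq} commute with pullback along the cover $\fS\times_XU\ra\fS$, and the pullbacks agree by the affine case. Proposition \ref{desc} gives \eqref{maineq}.

Finally let $\X=[Y/G]$, and let $U\ra X$ be a cover by an affine scheme. The morphism $Y\ra X$ is representable and cohomologically affine, hence affine \cite[\S 3]{Alpe}. So $Y_U=Y\times_XU$ is affine, and $\St_\X$ pulls back to $\St(Y_U,G)$. A limit of a $\K$-point stays in the same fibre over $X$, so $(*)$ applies to $Y_U\ra Y$. Hence $\St(Y,G)$ has the same pullback, and equals~$\St_\X$.
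\end{proof}

\begin{ex}
Let $\X=[\bA^1/\bG_m]$, and let $e$ be the characteristic function of the origin. The faces $\la=0$, $\la>0$ and $\la<0$ contribute $1$, $-1$ and $-e$, so $\St_\X=-e$. The theorem gives $\pi_*(1)=1/(1-\ell)$. Directly, $\D(1)=1$ and $\pi_*(1)=\D\bigl(\ell/(\ell-1)\bigr)$, which agrees.
\end{ex}

\section{Applications}\label{s6}

\subsection{Base change and proper morphisms}\label{s61}

The right side of \eqref{maineq} commutes with every pullback, by (M1). This gives the motivic form of Kinjo's base change theorem.

\begin{cor}
If $\pi:\X\ra X$ is a good moduli space, then $g^*\pi_*=\pi'_*g'^*$ for every morphism $g:\fS\ra X$.
\end{cor}

We can also remove the representability assumption in Theorem \ref{dual}.

\begin{thm}\label{proper}
For every proper morphism of stacks $f$ we have $f_*=f_!$.
\end{thm}

\begin{proof}
Passing to a cover, we may suppose that $f:\X\ra U$ with $U$ affine. The stabilizers of $\X$ are proper and affine, hence finite. By \cite{KeMo}, $\X$ has a coarse moduli space $X$, proper over $U$. It is a good moduli space since $\K$ has characteristic zero.

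In a chart $[A/\GL_n]$ from Theorem \ref{ahr}, no $\la\ne0$ has a fixed point. So only $\la=0$ contributes to \eqref{st}, and $\St_\X=1$. Apply Theorem \ref{main} to $\X\ra X$ and Theorem \ref{dual} to~$X\ra U$.
\end{proof}

\begin{cor}\label{pd}
If $\X$ has a proper good moduli space $X$, then $1\sim\St_\X$. If $\X$ is also smooth of dimension $d$, then $\D[\X]=\ell^{-d}\int_\X\St_\X$ in~$\La$.
\end{cor}

\begin{proof}
Apply \eqref{maineq} to $X\times\fS\ra X$, and push forward along the proper map $X\times\fS\ra\fS$. For the second part, take $a=1$ in Definition \ref{recip}.
\end{proof}

\subsection{Reciprocity in the motivic Hall algebra}\label{s62}

Fix a polarized projective scheme and a reduced Hilbert polynomial $p$. Let $\fM_n$ be the stack of Gieseker semistable sheaves with Hilbert polynomial $np$, and let $\fM_0$ be a point. The {\it motivic Hall algebra\/} is $\prod_{n\ge0}M(\fM_n)$. Its product $f*g$ is obtained by pulling back $f\boxtimes g$ to the stack of short exact sequences, with $f$ evaluated on the subsheaf, and pushing forward to the middle term.

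Put $\de_n=1_{\fM_n}$ and $\de=\sum_n\de_n$. Following Joyce \cite{Joy3}, put $\ep=\log\de$. Write $f\sim g$ if this relation holds in each degree.

We recall the construction of $\fM_n$ in \cite[\S 1]{Simp} and \cite[\S\S 4.3--4.4]{HuLe}. For $m$ large enough for all degrees up to $n$, it is a linear quotient $[R/\GL_{np(m)}]$ with a projective good moduli space. Here $R$ is the open subscheme of a Quot scheme parametrizing semistable sheaves $E$ with a basis of~$H^0(E(m))$.

A cocharacter $\la$ filters $H^0(E(m))$, and hence $E$. The limit in the Quot scheme is the associated graded sheaf. It lies in $R$ exactly when the filtration of $H^0(E(m))$ is induced by a filtration of $E$ whose factors are semistable with reduced Hilbert polynomial $p$. Consequently $\fM_n^\la$ is empty unless the weights of $\la$, in decreasing order, have multiplicities $n_1p(m),\ldots,n_kp(m)$ with $\sum n_i=n$. In that case
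\begin{equation}\label{hall}
\fM_n^\la=\fM_{n_1}\times\cdots\times\fM_{n_k},\qquad
\Ind_\la(f_1\boxtimes\cdots\boxtimes f_k)=f_1*\cdots*f_k,
\end{equation}
and $\Ind_{-\la}$ gives the product in the opposite order.

\begin{thm}\label{hallthm}
We have $\sum_n\St_{\fM_n}=\de^{-1}$. Moreover $\de^t\sim\de^{-t}$ for all $t\in\Q$, and $\ep\sim-\ep$.
\end{thm}

\begin{proof}
The dominant $\la$ with $k$ distinct weights of prescribed multiplicities form a relatively open cone of dimension $k$. So \eqref{st}, \eqref{hall} and Theorem \ref{main} give
\[
\St_{\fM_n}=\sum_{n_1+\cdots+n_k=n,\ n_i>0}(-1)^k\de_{n_1}*\cdots*\de_{n_k},
\]
which is the part of $\de^{-1}$ of degree $n$. By Corollary \ref{pd}, $\de\sim\de^{-1}$.

If $f\sim g$ and $f'\sim g'$, then $f*f'\sim g'*g$ by Lemma \ref{rules}(b),(c) and \eqref{hall}. Hence $(\de-\de_0)^k\sim(\de^{-1}-\de_0)^k$ for all $k$. The remaining claims follow from the binomial and logarithmic series, which are finite in each degree.
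\end{proof}

Let $\fM^\alpha\subseteq\fM_n$ be the open and closed substack of sheaves in a numerical class $\alpha$. The invariant of \cite{Joy4} counting these sheaves is $J^\alpha=(\ell-1)\int_{\fM^\alpha}\ep$. The next result says that it has the same symmetry as the class of a smooth projective variety.

\begin{cor}\label{jdual}
If $\fM^\alpha$ is smooth of dimension $d-1$, then $\D J^\alpha=\ell^{-d}J^\alpha$ in~$\La$.
\end{cor}

\begin{proof}
Let $a$ be the characteristic function of $\fM^\alpha$, so that $\D a=\ell^{1-d}a$. Since $\ep\sim-\ep$, we get $\D J^\alpha=-(\ell^{-1}-1)\ell^{1-d}\int_{\fM^\alpha}\ep=\ell^{-d}J^\alpha$.
\end{proof}

No condition is needed on the polarization, on the Euler form, or on the stacks of subsheaves and quotients which enter the definition of~$\ep$.

\begin{ex}
For bundles of rank $2$ and degree $0$ on $\bP^1$ we have $\fM^\alpha=B\GL_2$ and $d=-3$. Here
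\[
J^\alpha=(\ell-1)\Bigl(\frac1{\ell(\ell-1)(\ell^2-1)}-\frac1{2\ell(\ell-1)^2}\Bigr)=-\frac1{2\ell(\ell+1)},
\]
and indeed $\D J^\alpha=\ell^3J^\alpha$.
\end{ex}

\subsection{General GIT quotients}\label{s63}

Finally we treat an arbitrary $\fP^\sst$, using weights defined in the manner of \cite{BIK}. Call the linear span of a face a {\it flat}. For a flat $F$, put $\fP^F=\fP^\la$ and $W_F=W_\la$ for generic $\la\in F$. Write $\Ind^F$ for induction on $\fP^F$. Let $e_F$ be the characteristic function of the semistable locus of $\fP^F$, and $\St_F$ the Steinberg function of that locus.

For each flat $F$, choose rational numbers $\mu(c)$ with sum $1$, indexed by the faces $c$ spanning $F$. We require that $\mu(-c)=\mu(c)=\mu(wc)$ for $w\in W$. Define $\ep_F\in M(\fP^F)$, by descending induction on $F$, through the equations
\begin{equation}\label{epdef}
e_F=\sum_{F'\supseteq F}\frac{|W_{F'}|}{|W_F|}\sum_{c\text{ spanning }F'}\mu(c)\Ind_c^F\ep_{F'}.
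\end{equation}
These take the place of $\de=\exp\ep$. The term with $F'=F$ is~$\ep_F$.

\begin{thm}
For every flat $F$ we have $\ep_F\sim(-1)^{\dim F}\ep_F$.
\end{thm}

\begin{proof}
Let $F\vee\la$ be the smallest flat containing $F$ and $\la$. The stabilizer of $\la$ in $W_F$ is $W_{F\vee\la}$, so
\[
\St_F=\int_N\frac{|W_{F\vee\la}|}{|W_F|}\Ind^F_\la e_{F\vee\la}\dchi(\la).
\]
Substitute \eqref{epdef} and use \eqref{trans}. The pair $(F',c)$ contributes $\mu(c)|W_{F'}|/|W_F|$ times
\[
\int_{F'}\Ind^F_{\la\circ\be}\ep_{F'}\dchi(\la)=(-1)^{\dim F'}\Ind^F_{-c}\ep_{F'},
\]
where $\be\in c$ and we have used Lemma \ref{euler}. Thus $\St_F$ is obtained from the right side of \eqref{epdef} by replacing $\Ind^F_c$ with $(-1)^{\dim F'}\Ind^F_{-c}$.

Now $e_F\sim\St_F$, by Theorem \ref{kirw}(b) and Proposition \ref{sscase} applied to each component of $\fP^F$. By descending induction and Lemma \ref{rules}(c), the corresponding terms with $F'\ne F$ in the two sums are reciprocal. Subtracting them gives the result.
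\end{proof}

Let $F_0$ be the smallest flat and $k$ its dimension, so that $\fP^{F_0}=\fP$. If $\X\subseteq\fP^\sst$ is a smooth closed substack of dimension $d-k$, then the proof of Corollary \ref{jdual} shows that $J=(\ell-1)^k\int_\X\ep_{F_0}$ satisfies $\D J=\ell^{-d}J$.

\end{document}
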